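\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bmo}{\mathbf{m}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Damped compressible ideal MHD]{Stabilization by a background magnetic field: a short proof for the damped compressible ideal MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isentropic compressible ideal magnetohydrodynamic equations with velocity damping on $\T^3$, near a constant magnetic field that is Diophantine with exponent $r$. Qiao, Wu, Xu and Zhai proved that small $H^N$ perturbations, $N>3r+3$, exist globally and decay in $H^\gamma$ at the rate $t^{-(N-\gamma)/(2r+2)}$. We give a short proof of their theorem. The density and magnetic perturbations are derivatives of a single displacement field, and testing the momentum equation against this field controls both at once. The nonlinear terms in the resulting identity need only pointwise bounds. The same proof lowers the regularity threshold to $N>2r+\frac52$ and improves the rate to $t^{-(N-\gamma)/(2r)}$.
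\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}\label{sec1}

\subsection{Physical background and motivation}

An inviscid, perfectly conducting gas subject to friction obeys the magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho\bu)=0,\\
&\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\kappa\rho\bu+\nabla P(\rho)
 =\bH\cdot\nabla\bH-\tfrac12\nabla|\bH|^2,\\
&\partial_t\bH+\bu\cdot\nabla\bH=\bH\cdot\nabla\bu-\bH\dv\bu,\\
&\dv\bH=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$ and the magnetic field $\bH$. The friction coefficient $\kappa$ is a positive constant, and the pressure law $P$ is smooth with $\beta:=P'(1)>0$. We work on $\T^3=(\R/2\pi\Z)^3$, with $dx$ normalized to have total mass one. A different period would only change constants.

\subsection{Equilibrium state and the stability problem}

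Each $\omega\in\R^3$ gives a steady state $(\rho,\bu,\bH)=(1,0,\omega)$. Qiao--Wu--Xu--Zhai \cite{QWXZ} showed that it is asymptotically stable if, for some $c>0$ and $r>2$,
\begin{equation}\label{Dio}
|\omega\cdot k|\ge c|k|^{-r}\qquad\text{for all }k\in\Z^3\setminus\{0\}.
\end{equation}
Almost every $\omega$ has this property. Our aim is to derive their theorem from the classical energy estimate for symmetric hyperbolic systems and one further identity in $L^2$.

\subsection{Perturbation formulation}

Write $\rho=1+a$, $\bH=\omega+\bB$ and $V=(a,\bu,\bB)$. Then \eqref{MHD} consists of the constraint $\dv\bB=0$ and the equations
\begin{equation}\label{pert}
\left\{
\begin{aligned}
&\partial_ta+\bu\cdot\nabla a+\rho\dv\bu=0,\\
&\rho(\partial_t\bu+\bu\cdot\nabla\bu+\kappa\bu)+P'(\rho)\nabla a
 +\textstyle\sum_jH_j\nabla B_j-\bH\cdot\nabla\bB=0,\\
&\partial_t\bB+\bu\cdot\nabla\bB+\bH\dv\bu-\bH\cdot\nabla\bu=0.
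\end{aligned}
\right.
\end{equation}

\subsection{Main difficulties}

To keep a high Sobolev norm of $V$ bounded, one wants $\|\nabla V\|_{L^\infty}$ to be integrable in time. Friction acts on $\bu$ alone, so the decay of $a$ and $\bB$ has to come from the coupling. This coupling is weak at frequencies where $\omega\cdot k$ is small, and decay estimates therefore lose derivatives.

\subsection{Stabilizing effect of the background magnetic field}

Put $D=\omega\cdot\nabla$. The linearization of \eqref{pert} is
\begin{equation}\label{lin}
\partial_ta=-\dv\bu,\qquad
\partial_t\bu+\kappa\bu=D\bB-\nabla(\beta a+\omega\cdot\bB),\qquad
\partial_t\bB=D\bu-\omega\dv\bu.
\end{equation}
It implies $\partial_t(\bB-a\omega)=D\bu$. For solutions with zero mean and $\dv\bB=0$, the field
\[
\xi=D^{-1}(\bB-a\omega)
\]
is therefore a displacement: $\bu=\partial_t\xi$, $a=-\dv\xi$ and $\bB=D\xi-\omega\dv\xi$. Thus \eqref{lin} is a single damped wave equation for $\xi$, with potential energy $\frac12\int(\beta a^2+|\bB|^2)\,dx$. The usual way to control the potential energy of a damped wave is to test the equation against $\xi$. We will do this for the nonlinear system, keeping the same formula for $\xi$.

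\subsection{Related mathematical results}

Chen--Zhang--Zhou \cite{CZZ} brought condition \eqref{Dio} into the study of incompressible MHD with partial diffusion. For that problem, Xie--Jiu--Liu \cite{XJL} obtained the threshold $N>3r+3$ and the decay exponent $\frac{N-\gamma}{2r+2}$; see also Bie--Fang--Zhou \cite{BFZ}. Compressible flows with viscosity are treated in \cite{WZ,JLX,QSWX}, and those with resistivity in \cite{WXZ,LQ}.

For the incompressible analogue of \eqref{MHD}, stability is due to Zhao--Zhai \cite{ZZ}. Fang--Gui--Zhou \cite{FGZ} reached all integers $N>2r+\frac52$ by estimating the Fourier kernels of the linearized system. They obtained the exponent $\frac{N-\gamma}{2r}$ for the linear problem and $\frac{N-\gamma}{2r+2}$ for the nonlinear one. For \eqref{MHD} itself, the only earlier proof we know is that of \cite{QWXZ}.

Several of our ingredients are classical. The displacement formulation of linearized MHD underlies the energy principle of Bernstein--Frieman--Kruskal--Kulsrud \cite{BFKK}, and the combination $\bB-a\omega$ reflects the fact that $\bH/\rho$ is frozen into the fluid. Nonlinear stability proofs in Lagrangian coordinates, such as \cite{TW,JJ}, work with the true displacement. Multiplier arguments for damped waves are described in \cite{Komornik}, and deducing algebraic decay from an estimate with loss of derivatives goes back at least to Russell \cite{Russell}. Our contribution is to use the explicit Eulerian field $\xi$ as the multiplier in the conservative form of \eqref{MHD}.

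\subsection{Main result}

\begin{theorem}\label{main}
Let $\omega$ satisfy \eqref{Dio}, and let $N>2r+\frac52$ be a real number. There are constants $\varepsilon,C>0$ with the following property. Suppose that $V_0=(\rho_0-1,\bu_0,\bB_0)\in H^N(\T^3)$ satisfies
\begin{equation}\label{data}
\dv\bB_0=0,\qquad \int\rho_0\,dx=1,\qquad \int\bB_0\,dx=0,
\end{equation}
and $\|V_0\|_{H^N}\le\varepsilon$. Then \eqref{MHD} has a unique global solution with $V=(\rho-1,\bu,\bH-\omega)\in C([0,\infty);H^N)$ and $V(0)=V_0$. For all $t\ge0$ and $0\le\gamma\le N$,
\begin{equation}\label{decay}
\|V(t)\|_{H^\gamma}\le C\|V_0\|_{H^N}(1+t)^{-\frac{N-\gamma}{2r}}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{QWXZ} assumes $N>3r+3$ and gives the smaller exponent $\frac{N-\gamma}{2r+2}$ for $r+1\le\gamma<N$. It is therefore contained in Theorem \ref{main}. As in \cite{QWXZ}, the mean of the initial momentum need not vanish.
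\end{remark}

\subsection{Strategy of the proof}

We keep the two-tier bootstrap of \cite{QWXZ}, in which a bound on a high norm and the decay of a low norm sustain each other. The estimates inside it are replaced as follows.

First, the usual symmetrizer of ideal MHD gives the energy estimate with a single commutator (Lemma \ref{energy}). This standard computation takes the place of the ten terms, and the bounds for $\partial_t\bu$, in \cite[Lemma 3.1]{QWXZ}.

Second, and this is the main point, testing against $\xi$ gives
\begin{equation}\label{key}
t\,\|V(t)\|_{L^2}^2\le C\|V(t/2)\|_{H^r}^2
\end{equation}
(Lemma \ref{hidden}). In \cite{QWXZ} the equations are differentiated $r$ times, $a$ and $\bB$ receive separate cross estimates, and each nonlinear remainder is bounded in $H^r$. Here one identity treats $a$ and $\bB$ together. All derivatives in its error terms fall on the test fields, so we need only know that the nonlinear fluxes are $O(|V|^2)$ pointwise.

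Third, \eqref{key} and interpolation give the decay directly. No coercive Lyapunov functional is constructed, and no nonlinear differential inequality is solved.

\medskip
\noindent\textbf{Notations.}
Let $J=(1-\Delta)^{1/2}$, whose symbol is $\langle k\rangle=(1+|k|^2)^{1/2}$, and let $\|f\|_s=\|J^sf\|_{L^2}$. The $L^2$ inner product is $\langle f,g\rangle$, and $\bar f=\int f\,dx$. We use the conventions $(v\otimes w)_{ij}=v_iw_j$, $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv Q)_i=\sum_j\partial_jQ_{ij}$. Throughout, $q$ is a fixed number with
\begin{equation}\label{q}
\tfrac52<q<N-2r.
\end{equation}

Section \ref{sec2} lists the standard tools, Section \ref{sec3} proves the two a priori estimates, and Section \ref{sec4} deduces the theorem.

\section{Preliminaries}\label{sec2}

The Cauchy--Schwarz and H\"older inequalities for Fourier coefficients give
\begin{equation}\label{basic}
\|\nabla f\|_{L^\infty}\le\sum_k|k||\hat f(k)|\le C\|f\|_q,
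\qquad
\|f\|_\gamma\le\|f\|_0^{1-\gamma/N}\|f\|_N^{\gamma/N}\quad(0\le\gamma\le N).
\end{equation}
The Diophantine condition is used only through the next lemma.

\begin{lemma}[Inverse of $\omega\cdot\nabla$, cf. \cite{CZZ}]\label{inverse}
Let $D^{-1}$ be the Fourier multiplier with symbol $(i\omega\cdot k)^{-1}$ for $k\ne0$, and $0$ for $k=0$. It preserves real functions, commutes with derivatives and is skew-symmetric. Moreover,
\[
DD^{-1}f=D^{-1}Df=f-\bar f,\qquad \|D^{-1}f\|_s\le c^{-1}\|f\|_{s+r}\quad(s\in\R).
\]
\end{lemma}

\begin{proof}
The symbol is odd and purely imaginary, and by \eqref{Dio} its modulus is at most $c^{-1}|k|^r$.
\end{proof}

We need only an elementary form of the Kato--Ponce estimate \cite{KP}.

\begin{lemma}[Commutator estimate]\label{comm}
For $s\ge1$,
\[
\|[J^s,f]\partial_jg\|_0\le C\big(\|f\|_q\|g\|_s+\|f\|_s\|g\|_q\big).
\]
\end{lemma}

\begin{proof}
By the mean value theorem,
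$|\langle k+l\rangle^s-\langle l\rangle^s|\,|l|\le C(|k|\langle l\rangle^s+\langle k\rangle^s|l|)$.
Multiply by $|\hat f(k)||\hat g(l)|$, and use Young's inequality $\ell^1*\ell^2\subset\ell^2$ and \eqref{basic}.
\end{proof}

The last two lemmas are textbook results.

\begin{lemma}[Composition estimate, {\cite[\S3.1]{Taylor}}]\label{moser}
Let $s>0$, let $K\subset\R^7$ be a closed ball centered at $0$, and let $F$ be smooth near $K$. Then $\|F(V)-F(0)\|_s\le C\|V\|_s$ for every $V\in H^s(\T^3)$ with values in $K$.
\end{lemma}

\begin{lemma}[Local existence, {\cite[\S\S5.1--5.2]{Taylor}}; see also \cite{Kato,Majda}]\label{local}
Let $N>\frac52$. Let $A_j$, $S$ and $G$ be smooth near $0\in\R^7$, with $S$ symmetric positive definite and each $SA_j$ symmetric. There is $\delta_0>0$ such that, for $\|V_0\|_N\le\delta_0$, the problem
\[
\partial_tV+\sum_{j=1}^3A_j(V)\partial_jV=G(V),\qquad V(0)=V_0,
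\]
has a unique maximal solution $V\in C([0,T_*);H^N)\cap C^1([0,T_*);H^{N-1})$. If $\|V(t)\|_N\le\delta_0$ for all $t<T_*$, then $T_*=\infty$.
\end{lemma}

\section{A priori estimates}\label{sec3}

After its second equation is divided by $\rho$, system \eqref{pert} takes the form
\begin{equation}\label{sym}
\partial_tV+\sum_jA_j(V)\partial_jV=-\kappa(0,\bu,0).
\end{equation}
Set $S=\operatorname{diag}(P'(\rho)/\rho,\ \rho I,\ I)$, which is positive definite near $V=0$. For every $n\in\R^3$, the matrix
\[
S\sum_jn_jA_j=(\bu\cdot n)S+
\begin{pmatrix}
0&P'(\rho)n^{\top}&0\\
P'(\rho)n&0&n\otimes\bH-(\bH\cdot n)I\\
0&\bH\otimes n-(\bH\cdot n)I&0
\end{pmatrix}
\]
is symmetric, so Lemma \ref{local} applies. Let $V$ be the maximal solution for small data satisfying \eqref{data}.

The divergence of the third equation of \eqref{pert} is $\partial_t(\dv\bB)+\dv(\bu\dv\bB)=0$, so $\dv\bB$ remains zero and $V$ gives a solution of \eqref{MHD}. With the momentum $\bmo=\rho\bu$, we then have
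\begin{equation}\label{cons}
\partial_ta=-\dv\bmo,\qquad \partial_t\bB=\dv(\bu\otimes\bH-\bH\otimes\bu).
\end{equation}
In particular, $a$ and $\bB$ have zero mean at all times.

For the rest of this section we assume that $T<T_*$ and
\begin{equation}\label{boot}
X(T):=\sup_{0\le t\le T}\|V(t)\|_N+\int_0^T\|V(t)\|_q\,dt\le\delta.
\end{equation}
Here $\delta\le\min\{1,\delta_0\}$ is so small that $V$ takes values in a fixed closed ball $K$, centered at $0$, on which $\rho\ge\frac12$ and $P'(\rho)\ge\frac\beta2$. Constants $C$ may depend on $N,q,r,c,\omega,\kappa$ and $P$, but not on $\delta$, $T$ or $V$.

\begin{lemma}\label{energy}
For $s\in\{0,r,N\}$ and $0\le t_0\le t\le T$,
\begin{equation}\label{en}
\|V(t)\|_s^2+\int_{t_0}^t\|\bu\|_s^2\,d\tau\le C\|V(t_0)\|_s^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=J^sV$. Apply $J^s$ to \eqref{sym} and pair with $2SZ$. Since $SA_j$ is symmetric,
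\[
\frac{d}{dt}\langle SZ,Z\rangle+2\kappa\int\rho|J^s\bu|^2dx
=\Big\langle\Big(\partial_tS+\sum_j\partial_j(SA_j)\Big)Z,Z\Big\rangle
-2\sum_j\big\langle[J^s,A_j]\partial_jV,SZ\big\rangle.
\]
For $s=N$ this is justified as usual by Friedrichs mollifiers, since the coefficients are $C^1$ and the commutators lie in $L^2$.

The matrix $S$ depends only on $a$, so $|\partial_tS|+|\partial_j(SA_j)|\le C|\nabla V|\le C\|V\|_q$. The commutator vanishes if $s=0$. Otherwise Lemmas \ref{comm} and \ref{moser}, with $f=A_j(V)-A_j(0)$, bound it in $L^2$ by $C\|V\|_q\|V\|_s$. As $\langle SZ,Z\rangle$ is comparable to $\|V\|_s^2$, the right-hand side is at most $C\|V\|_q\langle SZ,Z\rangle$. Gronwall's inequality and \eqref{boot} give \eqref{en}.
\end{proof}

We now transfer the dissipation from $\bu$ to $a$ and $\bB$.

\begin{lemma}\label{hidden}
If $\delta$ is small enough, then $t\,\|V(t)\|_0^2\le C\|V(t/2)\|_r^2$ for $0\le t\le T$.
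\end{lemma}

\begin{proof}
Define
\[
\bW=\bB-a\omega=\bH-\rho\omega,\qquad \xi=D^{-1}\bW.
\]
Both $\bW$ and $a$ have zero mean, and $\dv\bW=-Da$. Hence
\begin{equation}\label{xi}
D\xi=\bB-a\omega,\qquad \dv\xi=-a.
\end{equation}
Substituting $\bH=\rho\omega+\bW$ into \eqref{cons} gives $\partial_t\bW=D\bmo+\dv R$, with $R$ as below. Together with the momentum equation in \eqref{MHD}, this yields
\begin{align}
\partial_t\xi&=\bmo-\bar\bmo+D^{-1}\dv R,\label{xit}\\
\partial_t\bmo+\kappa\bmo&=D\bB-\nabla(\beta a+\omega\cdot\bB)+\dv Q,\label{mt}
\end{align}
where
\begin{align*}
R&=\bu\otimes\bW-\bW\otimes\bu,\\
Q&=\bB\otimes\bB-\rho\bu\otimes\bu-\big(\tfrac12|\bB|^2+P(1+a)-P(1)-\beta a\big)I.
\end{align*}
All we use about these fluxes is the pointwise bound $|Q|+|R|\le C|V|^2$.

Pair \eqref{mt} with $\xi$, and \eqref{xit} with $\bmo+\kappa\xi$. By \eqref{xi}, the linear force contributes
\[
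\big\langle D\bB-\nabla(\beta a+\omega\cdot\bB),\xi\big\rangle
=-\langle\bB,\bB-a\omega\rangle-\langle\beta a+\omega\cdot\bB,a\rangle
=-\|\bB\|_0^2-\beta\|a\|_0^2.
\]
Now add the two identities. Since $\bar\xi=0$, the term $\kappa\langle\bmo,\xi\rangle$ appears on both sides and cancels. For $\Phi=\langle\bmo,\xi\rangle+\frac\kappa2\|\xi\|_0^2$ we obtain
\begin{equation}\label{virial}
\frac{d\Phi}{dt}+\beta\|a\|_0^2+\|\bB\|_0^2
=\|\bmo-\bar\bmo\|_0^2-\langle Q,\nabla\xi\rangle
+\big\langle R,\nabla D^{-1}(\bmo+\kappa\xi)\big\rangle.
\end{equation}

The test fields on the right contain at most two factors $D^{-1}$. By \eqref{basic}, Lemmas \ref{inverse} and \ref{moser}, and $q+2r<N$,
\[
\|\nabla\xi\|_{L^\infty}+\|\nabla D^{-1}(\bmo+\kappa\xi)\|_{L^\infty}
\le C\big(\|\bmo\|_{q+r}+\|\bW\|_{q+2r}\big)\le C\|V\|_N\le C\delta.
\]
So the right-hand side of \eqref{virial} is at most $C\|\bu\|_0^2+C\delta\|V\|_0^2$. Add $\|\bu\|_0^2$ to both sides and take $\delta$ small. This gives
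\[
\frac{d\Phi}{dt}+\tfrac12\min\{1,\beta\}\|V\|_0^2\le C\|\bu\|_0^2.
\]
Also $|\Phi|\le C\|V\|_r^2$, by Lemma \ref{inverse}. Integrating over $[t/2,t]$, we find
\[
t\,\|V(t)\|_0^2\le C\int_{t/2}^t\|V\|_0^2\,d\tau
\le C\Big(\|V(t/2)\|_r^2+\|V(t)\|_r^2+\int_{t/2}^t\|\bu\|_0^2\,d\tau\Big)
\le C\|V(t/2)\|_r^2.
\]
The first inequality uses \eqref{en} with $s=0$ and $t_0=\tau$, and the last uses \eqref{en} with $s=r$ and $t_0=t/2$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ as in Section \ref{sec3}, put $M=\|V_0\|_N$, and suppose that \eqref{boot} holds for some $T<T_*$. Lemma \ref{energy} gives
\begin{equation}\label{high}
\|V(t)\|_N\le CM\qquad(0\le t\le T).
\end{equation}
Let $\alpha=\frac N{2r}$ and $\theta=\frac rN$, so that $\alpha-\frac12=\alpha(1-\theta)$. Set
\[
Y=\sup_{0\le t\le T}t^\alpha\|V(t)\|_0<\infty.
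\]
By Lemma \ref{hidden}, \eqref{basic} and \eqref{high},
\[
t^\alpha\|V(t)\|_0\le Ct^{\alpha(1-\theta)}\|V(t/2)\|_r
\le C\big(t^\alpha\|V(t/2)\|_0\big)^{1-\theta}M^\theta
\le CY^{1-\theta}M^\theta.
\]
Taking the supremum gives $Y\le CM$. Using \eqref{high} for $t\le1$, we get $\|V(t)\|_0\le CM(1+t)^{-\alpha}$. Interpolation with \eqref{high} then yields
\begin{equation}\label{final}
\|V(t)\|_\gamma\le CM(1+t)^{-\frac{N-\gamma}{2r}}\qquad(0\le t\le T,\ 0\le\gamma\le N).
\end{equation}

For $\gamma=q$ the exponent $\frac{N-q}{2r}$ exceeds $1$, by \eqref{q}. Hence $X(T)\le\delta$ implies $X(T)\le C_*M$, with $C_*\ge1$ independent of $T$. Choose $\varepsilon=\delta/(2C_*)$ and let $M\le\varepsilon$. Then $X(0)\le\delta/2$, and the continuous function $X$ takes no value in $(\delta/2,\delta]$. Thus $X\le\delta/2$ on $[0,T_*)$. Lemma \ref{local} gives $T_*=\infty$ and uniqueness. Finally, \eqref{final} holds for every $T$, which is \eqref{decay}.
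\end{proof}

\begin{thebibliography}{99}

\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal and R. M. Kulsrud, An energy principle for hydromagnetic stability problems, \emph{Proc. Roy. Soc. London Ser. A} 244 (1958), 17--40.

\bibitem{BFZ} Q. Bie, H. Fang and Y. Zhou, Global stability and asymptotic behavior for the incompressible MHD equations without viscosity or magnetic diffusion, arXiv:2510.24338.

\bibitem{CZZ} W. Chen, Z. Zhang and J. Zhou, Global well-posedness for the 3-D MHD equations with partial diffusion in the periodic domain, \emph{Sci. China Math.} 65 (2022), 309--318.

\bibitem{FGZ} H. Fang, P. Gui and Y. Zhou, Global stability and asymptotic behavior for incompressible ideal MHD equations with velocity damping term, arXiv:2512.23263.

\bibitem{JJ} F. Jiang and S. Jiang, On magnetic inhibition theory in non-resistive magnetohydrodynamic fluids: existence of solutions in some classes of large data, arXiv:2111.09670.

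\bibitem{JLX} Q. Jiu, J. Liu and Y. Xie, Asymptotic stability for $n$-dimensional isentropic compressible MHD equations without magnetic diffusion, arXiv:2402.09661.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 41 (1988), 891--907.

\bibitem{Komornik} V. Komornik, \emph{Exact Controllability and Stabilization: The Multiplier Method}, Masson and Wiley, 1994.

\bibitem{LQ} J. Li and L. Qiao, Global well-posedness of the inviscid resistive isentropic compressible MHD system, arXiv:2508.13627.

\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{QSWX} L. Qiao, J. Sun, J. Wu and F. Xu, Stabilization by a background magnetic field: global well-posedness of the full compressible viscous non-resistive MHD system without heat-conductivity, arXiv:2609.01488.

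\bibitem{QWXZ} L. Qiao, J. Wu, F. Xu and X. Zhai, Stabilization by a background magnetic field: global well-posedness of the compressible isentropic ideal MHD equations with velocity damping, arXiv:2605.04462.

\bibitem{Russell} D. L. Russell, Decay rates for weakly damped systems in Hilbert space obtained with control-theoretic methods, \emph{J. Differential Equations} 19 (1975), 344--370.

\bibitem{TW} Z. Tan and Y. Wang, Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems, \emph{SIAM J. Math. Anal.} 50 (2018), 1432--1470.

\bibitem{Taylor} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Progress in Mathematics 100, Birkh\"auser, 1991.

\bibitem{WXZ} J. Wu, F. Xu and X. Zhai, Magnetic stabilization of compressible flows: global existence in 3D inviscid non-isentropic MHD equations, arXiv:2507.00888.

\bibitem{WZ} J. Wu and X. Zhai, Global small solutions to the 3D compressible viscous non-resistive MHD system, \emph{Math. Models Methods Appl. Sci.} 33 (2023), 2629--2656.

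\bibitem{XJL} Y. Xie, Q. Jiu and J. Liu, Sharp decay estimates and asymptotic stability for incompressible MHD equations without viscosity or magnetic diffusion, \emph{Calc. Var. Partial Differential Equations} 63 (2024), Paper No. 191.

\bibitem{ZZ} Y. Zhao and X. Zhai, Global small solutions to the 3D MHD system with a velocity damping term, \emph{Appl. Math. Lett.} 121 (2021), 107481.

\end{thebibliography}

\end{document}
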